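\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\zeros}{\mathcal{Z}}
\newcommand{\tort}{\mathcal{T}}
\newcommand{\torf}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Hopf Formulae in a non-pointed Context}
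\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a Barr-exact Mal'tsev category with enough projectives, every reflection which is admissible for the regular epimorphisms generates an infinite tower of admissible Galois structures on higher extensions. Neither a zero object nor a Birkhoff or protoadditivity condition is needed. The Galois groups of the tower are Beck modules. They are given by a Hopf formula, and they agree with the left derived functors of the reflector, computed inside the reflective subcategory. In particular we obtain the homology of non-pointed torsion theories, whose construction was left open by Cappelletti and Montoli, and we compute it in several examples.
\end{abstract}

\maketitle

\section{Introduction}

Hopf's formula $H_2(B)\cong (R\cap[P,P])/[R,P]$, for a group $B=P/R$ with $P$ free, was extended to all degrees in \cite{BE}. Janelidze \cite{J91,J08} showed how to read these formulae in categorical Galois theory \cite{J90}. The central extensions of a Galois structure are reflective among all extensions, this reflection is a new Galois structure, and homology appears as the Galois groups of the tower obtained by iteration. The delicate point is that each new structure has to be admissible again.

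This programme was carried out in \cite{EGV} for Birkhoff subcategories of semi-abelian categories, where the Hopf formulae were also identified with the derived functors of the reflector (see also \cite{EvHopf,AV}). It was carried out in \cite{EG} for torsion theories with protoadditive reflector, and in \cite{DEG,DA} for reflectors preserving suitable pullbacks of split epimorphisms. These works deal with pointed categories, and their hypotheses force every central extension to be normal. For a general torsion theory the two notions differ \cite{GJ}.

Less is known without a zero object. Everaert \cite{EvM} constructed the tower for Birkhoff subcategories of exact Mal'tsev categories, and Renaud and Van der Linden \cite{RV} gave a symmetric description of the higher central extensions in strongly Birkhoff towers. Cappelletti and Montoli \cite{CM1} studied torsion theories in categories such as unitary rings, MV-algebras and duals of toposes, and characterized their central extensions when the reflector is protoadditive. In \cite{CM2} they iterated such torsion theories in categories of arrows, leaving open the passage to higher extensions and the construction of homology.

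Our purpose is to show that admissibility alone is enough for the whole programme. Let $\cC$ be a Barr-exact Mal'tsev category with enough projectives. Let $\I\colon\cC\to\cX$ be any reflection whose units are regular epimorphisms and which is admissible for the regular epimorphisms, and write $\rho_A$ for the kernel pair of the unit at $A$. We prove the following.
\begin{itemize}
\item[(1)] In every dimension the central extensions are reflective, and the resulting Galois structure is admissible. The reflection divides the top object of an $n$-fold extension $A$ by an explicit congruence $\rho^n_A$ (Theorem \ref{tower}).
\item[(2)] If $P$ is an $n$-fold presentation of $B$, with top object $P_\emptyset$ and kernel congruences $R_1,\dots,R_n$, then the $n$-th Galois group of $B$ is the Beck module
\[ \Pi_n(B)\cong\frac{\rho_{P_\emptyset}\wedge R_1\wedge\dots\wedge R_n}{\rho^n_P}, \]
which does not depend on $P$ (Theorem \ref{hopf}).
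\item[(3)] $\Pi_n$ is the $n$-th left derived functor of $\I$, provided that the quotient of cycles by boundaries is taken in $\cX$ (Theorem \ref{derived}).
\end{itemize}
This includes the Hopf formulae of \cite{EGV} and, for Barr-exact categories, those of \cite{EG,DEG,DA}. It applies to all torsion theories in a semi-abelian category with enough projectives, and to all semi-left exact non-pointed torsion theories in our context. Exactness and projectives are used throughout, so the non-exact categories allowed in \cite{EG,DA,CM2} are not covered.

The main idea is to work with central extensions instead of normal ones, which cannot give an admissible tower unless the two classes agree (Remark \ref{normal}). We test centrality on a single cover, whose lower vertices are projective. The resulting criterion is of the same kind as the one in \cite{RV}, but it does not require $\cX$ to be closed under quotients.

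Section \ref{prel} fixes the setting. In Section \ref{sec tower} we build the tower, in Section \ref{sec hopf} we compute its Galois groups, and in Section \ref{sec derived} we compare them with derived functors. Section \ref{sec torsion} deals with torsion theories and answers the question of \cite{CM2} in our context. In Section \ref{examples} we show that homology vanishes for all the examples of \cite{CM1} and for torsion theories of unitary rings, and we describe a non-pointed, non-protoadditive torsion theory with homology in every degree.

\section{Preliminaries}\label{prel}

Throughout, $\cC$ is a Barr-exact Mal'tsev category with enough regular projectives. We say \emph{surjection} for regular epimorphism and \emph{congruence} for internal equivalence relation. We write $\Eq(f)$ for the kernel pair of $f$ and $\Delta$ for the smallest congruence. Recall from \cite{CKP,BB} that reflexive relations are congruences, that the join of two congruences is their composite in either order, and that surjections map congruences onto congruences. Statements about finite limits and images will be checked on elements, as Barr's embedding theorem allows. The following well-known fact is our basic tool.

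\begin{lem}\label{transfer}
Let $e\colon S\to A$ be a surjection, and $\chi$ a congruence on $S$ such that $\chi\wedge\Eq(e)=\Delta$.
\begin{itemize}
\item[(a)] Let $\psi\le\chi$. If $(e(s),a)\in e(\psi)$, there is exactly one $s'$ with $(s,s')\in\psi$ and $e(s')=a$. Hence $S\cong S/\psi\times_{A/e(\psi)}A$, and the first projection $\psi\to S$ is the pullback along $e$ of the first projection $e(\psi)\to A$.
\item[(b)] The map $\psi\mapsto e(\psi)$ is a lattice isomorphism from the congruences below $\chi$ to those below $e(\chi)$, with inverse $\varphi\mapsto\chi\wedge e^{-1}(\varphi)$.
\end{itemize}
\end{lem}
\begin{proof}
In (a), $s'$ exists because $e^{-1}e(\psi)$ is the composite of $\psi$ and $\Eq(e)$, and it is unique because $\psi\wedge\Eq(e)=\Delta$. Uniqueness for $\chi$ then gives $\chi\wedge e^{-1}e(\psi)=\psi$. If $\varphi\le e(\chi)$, every pair in $\varphi$ lifts to $\chi$, so $e(\chi\wedge e^{-1}(\varphi))=\varphi$.
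\end{proof}

A \emph{Galois structure} $(\mathcal A,\cX,\EE)$ consists of a full, replete, reflective subcategory $\cX$ of $\mathcal A$, with reflector $\I$ and unit $\eta$, and of a class $\EE$ of arrows. This class contains the isomorphisms and the units, and is closed under composition, under pullbacks (which are required to exist) and under $\I$. For the classes we use, every arrow of $\EE$ is of effective descent relatively to $\EE$.

The structure is \emph{admissible} if, for every $X\to\I A$ in $\EE$ with $X\in\cX$, the projection $A\times_{\I A}X\to X$ is a reflection into $\cX$. An arrow $f\colon A\to B$ of $\EE$ is a \emph{trivial extension} if its naturality square for $\eta$ is a pullback. It is \emph{split by} an arrow $p\colon E\to B$ of $\EE$ if $p^*(f)$ is trivial. It is \emph{central} if it is split by some $p$, and \emph{normal} if it is split by itself \cite{J90,JK}.

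\begin{lem}\label{stable}
In an admissible Galois structure, every pullback of an arrow of $\EE$ between objects of $\cX$ is a trivial extension. Hence trivial extensions are stable under pullbacks.
\end{lem}
\begin{proof}
Let $X'\to X$ be such an arrow. Any $B\to X$ factors through $\I B$, so it suffices to apply admissibility to $\I B\times_XX'\to\I B$.
\end{proof}

From now on we fix an admissible Galois structure $\Gamma_0=(\cC,\cX,\EE_0)$, where $\EE_0$ is the class of surjections, and we put $\rho_A\coloneqq\Eq(\eta_A)$. Since the units are surjections, $\cX$ is closed under subobjects as well as under limits. Every arrow $A\to B$ maps $\rho_A$ into $\rho_B$, and $\rho_{A/\theta}=\rho_A/\theta$ whenever $\theta\le\rho_A$.

\begin{lem}\label{descent}
Let $X'\to X$ be a surjection between objects of $\cX$, and $A\to X$ any arrow. Then $A\in\cX$ if and only if $X'\times_XA\in\cX$.
\end{lem}
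\begin{proof}
One implication is closure under limits. For the other, $X'\times_XA\to A$ is trivial by Lemma \ref{stable}. If its domain is in $\cX$, the pullback of $\eta_A$ along a surjection is therefore invertible, and so is $\eta_A$.
\end{proof}

We now recall higher extensions. An \emph{$n$-cube} $A$ is a functor $J\mapsto A_J$ from the poset of subsets of $[n]=\{1,\dots,n\}$ to $\cC$. We call $A_\emptyset$ its \emph{top}, $A_{[n]}$ its \emph{base}, and the $A_J$ with $J\ne\emptyset$ its \emph{lower vertices}. Put
\[ L_JA\coloneqq\lim_{J'\supsetneq J}A_{J'},\qquad LA\coloneqq L_\emptyset A. \]
The cube is an \emph{$n$-extension} if $A_J\to L_JA$ is surjective for all $J\neq[n]$. These cubes form a full subcategory $\Ext^n(\cC)$ of the functor category, and $\Ext^0(\cC)=\cC$. A morphism $f\colon A\to B$ of $n$-extensions is an $(n+1)$-cube. It is an $(n+1)$-extension exactly when all the \emph{comparison arrows}
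\[ A_J\longrightarrow B_J\times_{L_JB}L_JA\qquad(J\subseteq[n]) \]
are surjective, and we denote by $\EE_n$ the class of such morphisms.

These definitions agree with the usual inductive ones, and faces of extensions are extensions \cite{EGoV}. The class $\EE_n$ contains the isomorphisms, is closed under composition and under pullbacks, which are computed vertex by vertex, and consists of effective descent morphisms relatively to $\EE_n$ \cite{EGoV,EvM}.

We use the same letter for a morphism of cubes and its top component, and we write $\rho_A$ for $\rho_{A_\emptyset}$. On $A_\emptyset$ we consider the congruences
\[ R_i\coloneqq\Eq(A_\emptyset\to A_{\{i\}}),\qquad\kappa_A\coloneqq\Eq(A_\emptyset\to LA)=R_1\wedge\dots\wedge R_n. \]
For $n=0$, $\kappa_A$ is the largest congruence. The surjectivity of the top comparison arrow gives
\begin{equation}\label{kappa}
f(\kappa_A)=\kappa_B\quad\text{for every $f\colon A\to B$ in $\EE_n$.}
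\end{equation}
Applying this to the square faces containing the top, and using induction on $n$, one gets
\begin{equation}\label{join}
\Eq(A_\emptyset\to A_{[n]})=R_1\vee\dots\vee R_n.
\end{equation}
If $\theta\le\kappa_A$, we denote by $A/\theta$ the $n$-extension obtained by replacing the top with $A_\emptyset/\theta$. The morphism $A\to A/\theta$ belongs to $\EE_n$.

\begin{defi}
An $n$-extension is \emph{projective} if all its vertices are. A \emph{projective cover} of $A$ is a morphism $U\to A$ in $\EE_n$ with $U$ projective. A \emph{cartesian cover} of $A$ is a morphism $e\colon A^\sharp\to A$ in $\EE_n$ such that the lower vertices of $A^\sharp$ are projective and the following square is a pullback:
\[\begin{tikzcd}
A^\sharp_\emptyset \ar[r,"e"]\ar[d] & A_\emptyset\ar[d]\\
LA^\sharp\ar[r] & LA.
\end{tikzcd}\]
\end{defi}

\begin{lem}\label{covers}
Every $n$-extension has a projective cover and a cartesian cover. Projective $n$-extensions are projective with respect to $\EE_n$. Every morphism $A\to B$ lifts to any given cartesian covers of $A$ and $B$.
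\end{lem}
\begin{proof}
We proceed by descending induction on $J$. For a projective cover, choose a projective $U_J$ with a surjection onto $A_J\times_{L_JA}L_JU$. For a cartesian cover, do the same for $J\neq\emptyset$ and take the pullback itself at the top. Liftings are built in the same order, using projectivity against the surjective comparison arrows. At the top of a cartesian cover one uses the pullback property instead.
\end{proof}

\section{Admissibility and Higher Central Extensions}\label{sec tower}

Instead of defining higher central extensions by induction, we first write down the congruence that will centralize an $n$-extension. We then check that it has the required properties.

\begin{defi}
Given an $n$-extension $A$ with a cartesian cover $e\colon A^\sharp\to A$, we put
\[ \rho^n_A\coloneqq e(\rho_{A^\sharp}\wedge\kappa_{A^\sharp}). \]
We denote by $\cX_n$ the full subcategory of the $n$-extensions with $\rho^n_A=\Delta$.
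\end{defi}

Thus $\rho^0=\rho$ and $\cX_0=\cX$, and the definition is symmetric in the $n$ directions. Since $\kappa_{A^\sharp}\wedge\Eq(e)=\Delta$ and $e(\kappa_{A^\sharp})=\kappa_A$, Lemma \ref{transfer} identifies the congruences below $\kappa_{A^\sharp}$ with those below $\kappa_A$. In particular,
\begin{equation}\label{criterion}
\rho^n_A=\Delta\iff\rho_{A^\sharp}\wedge\kappa_{A^\sharp}=\Delta.
\end{equation}

\begin{prop}\label{reflection}
The congruence $\rho^n_A$ does not depend on the cover, and every morphism $A\to B$ maps $\rho^n_A$ into $\rho^n_B$. One has $\rho^n_A\le\rho_A\wedge\kappa_A$, with equality if the lower vertices of $A$ are projective. The assignment $\I_nA\coloneqq A/\rho^n_A$ is a reflection into $\cX_n$, and $\Gamma_n\coloneqq(\Ext^n(\cC),\cX_n,\EE_n)$ is a Galois structure.
\end{prop}
\begin{proof}
The first assertion follows by lifting morphisms, and in particular identities, to cartesian covers. The inequality holds because $e$ preserves $\rho$ and $\kappa$. If the lower vertices of $A$ are projective, the identity is a cartesian cover, and we get equality.

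Put $\theta^\sharp=\rho_{A^\sharp}\wedge\kappa_{A^\sharp}$. By Lemma \ref{transfer}(b), $\theta^\sharp=\kappa_{A^\sharp}\wedge e^{-1}(\rho^n_A)$, so $A^\sharp/\theta^\sharp\to\I_nA$ is a cartesian cover. On its top, $\rho$ is $\rho_{A^\sharp}/\theta^\sharp$ and $\kappa$ is $\kappa_{A^\sharp}/\theta^\sharp$, and these meet in $\Delta$. Hence $\I_nA\in\cX_n$, and the universal property follows from the first assertion.

Finally, let $f\colon A\to B$ be in $\EE_n$. The comparison arrows of $\I_nf$ are those of $f$, except at the top. That one is surjective as well, since its composite with $A_\emptyset\to A_\emptyset/\rho^n_A$ is the surjection $A_\emptyset\to B_\emptyset\times_{LB}LA\to(B_\emptyset/\rho^n_B)\times_{LB}LA$.
\end{proof}

As for $\rho$, it follows formally that $\rho^n_{A/\theta}=\rho^n_A/\theta$ whenever $\theta\le\rho^n_A$.

\begin{lem}\label{trivial}
A morphism $f\colon A\to B$ of $\EE_n$ is a trivial extension for $\Gamma_n$ if and only if $\rho^n_A\wedge\Eq(f)=\Delta$ and $f(\rho^n_A)=\rho^n_B$. The second condition always holds if $f$ is a split epimorphism.
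\end{lem}
\begin{proof}
The units are identities at the lower vertices, so only the top of the naturality square matters. If it is a pullback, both conditions are clear. The converse is Lemma \ref{transfer}(a). A section of $f$ maps $\rho^n_B$ into $\rho^n_A$, which gives the last claim.
\end{proof}

In general a surjection does not map $\rho$ onto $\rho$: this is the Birkhoff condition. The next lemma shows that this property does hold for the surjections we need.

\begin{lem}\label{projective}
\begin{itemize}
\item[(a)] If $U$ is a projective $n$-extension, then $\kappa_U\vee\rho_U$ is the kernel pair of $U_\emptyset\to\prod_i\I(U_{\{i\}})$.
\item[(b)] If $n\ge1$ and the lower vertices of an $n$-extension $A$ are projective, then $A_\emptyset\to LA$ maps $\rho_A$ onto $\rho_{LA}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) One inclusion is clear. We prove the other by induction, the case $n=0$ being obvious. View $U$ as a morphism $g\colon U'\to U''$ of projective $(n-1)$-extensions. By Lemma \ref{covers} it has a section $s$.

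Let $x,y\in U_\emptyset$ have the same image in every $\I(U_{\{i\}})$. By induction there is $z$ with $(x,z)\in\kappa_{U'}$ and $(z,y)\in\rho_U$. Then $gx$, $gy$ and $gz$ have the same image in $\I(U''_\emptyset)$. So $(gz,gx)\in\kappa_{U''}\wedge\rho_{U''}$, and therefore $(sgz,sgx)\in\kappa_{U'}\wedge\rho_U$. Moreover $(z,sgz)\in\Eq(g)$. By permutability there is $w$ with $(z,w)\in\kappa_{U'}\wedge\rho_U$ and $gw=gx$. Thus $(x,w)\in\kappa_{U'}\wedge\Eq(g)=\kappa_U$ and $(w,y)\in\rho_U$.

(b) Cover $A_\emptyset$ by a projective object $U_\emptyset$. Keeping the lower vertices, we get a projective $n$-extension $U$ with $LU=LA$. By (a), the quotient of $LA$ by the image of $\rho_U$ embeds in $\prod_i\I(U_{\{i\}})$, so it is in $\cX$. Hence $\rho_{LA}$ is contained in the image of $\rho_U$, which is contained in the image of $\rho_A$.
\end{proof}

By \eqref{criterion} and the last two lemmas, for $n\ge1$ we have
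\begin{equation}\label{criterion2}
A\in\cX_n\iff A^\sharp_\emptyset\to LA^\sharp\text{ is a trivial extension for }\Gamma_0.
\end{equation}

\begin{teo}\label{tower}
For every $n\ge0$ the Galois structure $\Gamma_n$ is admissible, and its central extensions are precisely the objects of $\cX_{n+1}$.
\end{teo}
\begin{proof}
We first prove admissibility, for $n\ge1$. Let $\bar A=\I_nA$, let $X\to\bar A$ be in $\EE_n$ with $X\in\cX_n$, and put $A'=A\times_{\bar A}X$. Then $X=A'/\theta'$, where $\theta'=\Eq(A'_\emptyset\to X_\emptyset)$, and $\rho^n_{A'}\le\theta'$. We must prove the opposite inequality.

Choose a cartesian cover $X^\sharp\to X$, and put
\[ L=LX^\sharp,\qquad W=X^\sharp_\emptyset,\qquad S=L\times_{LA}A_\emptyset,\qquad\bar S=L\times_{LA}\bar A_\emptyset,\qquad S'=L\times_{LX}A'_\emptyset. \]
Since $X^\sharp\to\bar A$ is in $\EE_n$, the objects $S$, $\bar S$ and $S'$ are the tops of cartesian covers of $A$, $\bar A$ and $A'$, all having the lower vertices of $X^\sharp$. For the same reason $W\to\bar S$ is surjective. We have a pullback over $L$
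\[\begin{tikzcd}
S'\ar[r]\ar[d] & W\ar[d]\\
S\ar[r] & \bar S,
\end{tikzcd}\]
and $\Eq(S\to\bar S)\le\rho_S$ by the proof of Proposition \ref{reflection}.

By \eqref{criterion2}, both $W\to L$ and $\bar S\to L$ are trivial for $\Gamma_0$. It follows that $W\to\bar S$ is trivial. Indeed, its kernel pair meets $\rho_W$ in $\Delta$. Moreover, the image of $\rho_W$ in $\bar S$ lies below $\rho_{\bar S}$ and has the same image $\rho_L$ in $L$, so it equals $\rho_{\bar S}$ by Lemma \ref{transfer}(b). Since $\Gamma_0$ is admissible, $S'\to S$ is trivial too.

Now take $(s,w),(s',w)\in S'$. Then $(s,s')\in\rho_S$, so by triviality there is $(s',w')\in S'$ which is $\rho_{S'}$-related to $(s,w)$. The elements $w$ and $w'$ are $\rho_W$-related and have the same image in $\bar S$, hence $w=w'$. This shows that
\[ \Eq(S'\to W)\le\rho_{S'}\wedge\Eq(S'\to L). \]
The image in $A'_\emptyset$ of the left-hand side is $\theta'$, because $W\to X_\emptyset$ is surjective. The image of the right-hand side is $\rho^n_{A'}$. So $\Gamma_n$ is admissible.

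Next let $n\geq0$ and let $f\colon A\to B$ be in $\EE_n$. Choose a projective cover $P\to B$, and let $f_P\colon A_P\to P$ be the pullback of $f$. The cover factors through every $E\to B$ in $\EE_n$. So, by Lemma \ref{stable}, $f$ is central if and only if $f_P$ is trivial. As $f_P$ is a split epimorphism, this means that
\begin{equation}\label{central}
\rho^n_{A_P}\wedge\Eq(f_P)=\Delta.
\end{equation}

Let $e\colon D\to A_P$ be a cartesian cover, and regard $f^\sharp=f_Pe\colon D\to P$ as an $(n+1)$-extension. Its lower vertices are projective. The comparison arrows of $f^\sharp\to f$ are those of $P\to B$ at the vertices of $P$, and those of $e$ at the vertices of $D$. Hence $f^\sharp\to f$ is a cartesian cover. By \eqref{criterion}, $f\in\cX_{n+1}$ if and only if
\[ (\rho_D\wedge\kappa_D)\wedge(\kappa_D\wedge\Eq(f_Pe))=\Delta. \]
The lattice isomorphism of Lemma \ref{transfer}(b), for $e$ and $\kappa_D$, sends the two terms to $\rho^n_{A_P}$ and $\kappa_{A_P}\wedge\Eq(f_P)$. So this condition is equivalent to \eqref{central}.
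\end{proof}

Thus $(\Gamma_n)_{n\geq 0}$ is the tower of higher central extensions generated by $\Gamma_0$. It coincides with the towers of \cite{EGV,EvM,EG,DA} whenever both are defined. We call the objects of $\cX_n$ \emph{central $n$-extensions}.

\begin{oss}\label{normal}
Normal extensions cannot play this role. Suppose that they are reflective in $\Ext^1(\cC)$, with units of the form $f\to\bar f=f/\theta$, and that this reflection is admissible for $\EE_1$. Let $f\colon A\to B$ be central, and $P\to B$ a projective cover. Then $f_P$ and $\bar f_P$ are trivial, hence normal, and $f_P\to\bar f_P$ is the pullback of the unit along the morphism $\bar f_P\to\bar f$ of $\EE_1$. By admissibility it is invertible. So $f=\bar f$, and every central extension is normal.

This conclusion fails already for the torsion theory of perfect and hypoabelian groups. If $V$ is a non-trivial simple module over $A_5$, then $V\rtimes A_5\to A_5$ is central, since its pullback to a free group is a surjection between hypoabelian groups. It is not normal, since its domain and its kernel pair are perfect.
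\end{oss}

\section{Galois Groups and Hopf Formulae}\label{sec hopf}

Without a zero object there is no base point at which to take a Galois group, so we have to keep all the isotropy groups together. A \emph{point} over $A$ is a split epimorphism $m\colon M\to A$ with a chosen section $z$. A \emph{Beck module} over $A$ is an abelian group in $\cC/A$. Since $\cC$ is Mal'tsev, a point has at most one unitary magma structure in the category of points over $A$. Such a structure is always an abelian group, and it is preserved by all morphisms of points \cite{Bourn96,BB}. We regard a congruence on $A$ as a point, by means of its first projection and its diagonal.

A point over $A$ \emph{descends} along a surjection $A\to B$ if it is the pullback of a point over $B$. Given a congruence $R$ on $A$, an \emph{$R$-connection} on a point $(M,m,z)$ is a congruence $\delta$ on $M$ such that
\[ \delta\wedge\Eq(m)=\Delta,\qquad m(\delta)=R,\qquad z(R)\subseteq\delta. \]
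When $M$ is a congruence, this is a centralizing double relation. The next lemma is a form of standard facts from \cite{Bourn96,BG}.

\begin{lem}\label{connection}
\begin{itemize}
\item[(a)] $M$ descends along $A\to A/R$ if and only if it has an $R$-connection $\delta$. In this case it is the pullback of $M/\delta$.
\item[(b)] Let $\varphi\colon M\to M'$ be a morphism of points over an arrow $h\colon A\to A'$ with $h(R)\subseteq R'$. Then $\varphi$ maps every $R$-connection into every $R'$-connection. In particular, connections are unique, and pulling back points along a surjection is a full and faithful functor.
\item[(c)] The join of an $R_1$-connection and an $R_2$-connection is an $(R_1\vee R_2)$-connection.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $M=A\times_{A/R}N$, take $\delta=\Eq(M\to N)$. The converse is Lemma \ref{transfer}(a).

(b) Let $\delta,\delta'$ be the two connections. The congruence $\delta\wedge\varphi^{-1}(\delta')$ contains $z(R)$, so its image under $m$ is $R=m(\delta)$. By Lemma \ref{transfer}(b) it equals $\delta$.

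(c) Let $\delta_1,\delta_2$ be the two connections. Only the first condition needs a proof. Suppose that $(a,b)\in\delta_1$, $(b,c)\in\delta_2$ and $ma=mc$. Then $(ma,mb)\in R_1\wedge R_2$. The congruences $\delta_j\wedge m^{-1}(R_1\wedge R_2)$, for $j=1,2$, are $(R_1\wedge R_2)$-connections, so they coincide by (b). Hence $(a,b)\in\delta_2$, so $(a,c)\in\delta_2$ and $a=c$.
\end{proof}

Let $n\ge1$. An \emph{$n$-presentation} of $B$ is an $n$-extension $P$ with base $B$ whose other vertices are projective. It can be constructed by descending induction, as in Lemma \ref{covers}. Put $\bar P=\I_nP$. On its top we consider the congruence
\[ \alpha_P\coloneqq\rho_{\bar P}\wedge\kappa_{\bar P}=\frac{\rho_P\wedge\kappa_P}{\rho^n_P}. \]

Fix a direction $i$. In this direction $P$ is a projective cover $U\to C$ in $\Ext^{n-1}(\cC)$, and $\bar P$ is a central extension $u\colon\bar U\to C$ for $\Gamma_{n-1}$, where $\bar U=U/\rho^n_P$. By Proposition \ref{reflection} we have $\rho^{n-1}_U=\rho_P\wedge\kappa_U\ge\rho^n_P$, and
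\begin{equation}\label{alpha}
\alpha_P=\rho^{n-1}_{\bar U}\wedge\Eq(u).
\end{equation}

\begin{lem}\label{universal}
The extension $u$ factors through every central extension $X\to C$ for $\Gamma_{n-1}$, and splits it. In particular, $u$ is normal.
\end{lem}
\begin{proof}
Lift $U\to C$ to $X$. Since $X\to C$ is in $\cX_n$, the lifting induces $t\colon\bar U\to X$ over $C$. Put $E=\bar U\times_CX$ and $E'=U\times_CX$. The projection $\pi\colon E'\to U$ is trivial, as in the proof of Theorem \ref{tower}, and $t$ gives a section $\sigma$ of it.

We have $E=E'/\chi$, where $\chi\wedge\Eq(\pi)=\Delta$ and $\pi(\chi)=\rho^n_P$. Since $\rho^n_P\le\rho^{n-1}_U$, the relation $\sigma(\rho^n_P)$ is contained in $\chi\wedge\rho^{n-1}_{E'}$. So the latter congruence has the same image as $\chi$ under $\pi$, and Lemma \ref{transfer}(b) gives $\chi\le\rho^{n-1}_{E'}$. Therefore $\rho^{n-1}_E=\rho^{n-1}_{E'}/\chi$.

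If $(\bar x,a)$ and $(\bar x,a')$ are $\rho^{n-1}_E$-related, and $x$ lifts $\bar x$, then $(x,a)$ and $(x,a')$ are $\rho^{n-1}_{E'}$-related. As $\pi$ is trivial, $a=a'$. So the split epimorphism $E\to\bar U$ is trivial by Lemma \ref{trivial}.
\end{proof}

Let $E_i=\bar U\times_C\bar U$. By the fundamental theorem of \cite{J90}, the \emph{Galois groupoid} $\I_{n-1}E_i\rightrightarrows\I_{n-1}\bar U$ of $u$ classifies all the central extensions of $C$. By normality, $E_i\cong\bar U\times_{\I_{n-1}\bar U}\I_{n-1}E_i$. So, at the top vertex, the pullback to $\bar P_\emptyset$ of the object of loops of this groupoid consists of the pairs in $\Eq(u)$ which are $\rho^{n-1}_{\bar U}$-related. By \eqref{alpha}, this is $\alpha_P$. Hence $\alpha_P$ is the bundle of Galois groups of $u$, whatever the direction $i$. In the pointed case, its fibre over $0$ is the Galois group of \cite{J08,DA}.

\begin{teo}\label{hopf}
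Let $P$ be an $n$-presentation of $B$. The congruence
\[ \alpha_P=\frac{\rho_P\wedge R_1\wedge\dots\wedge R_n}{\rho^n_P} \]
descends along $\bar P_\emptyset\to B$ to a Beck module $\Pi_n(B)$ over $B$. Up to a canonical isomorphism, $\Pi_n(B)$ does not depend on $P$, and it is functorial in $B$.
\end{teo}
\begin{proof}
Write $\alpha=\alpha_P$, and let $R_i$ now denote the congruences of $\bar P$. Define a relation $\delta_i$ on the object $\alpha$ as follows: $(x,y)\mathrel{\delta_i}(x',y')$ if
\[ (x,x')\in R_i,\qquad(y,y')\in R_i,\qquad\big((x,x'),(y,y')\big)\in\rho^{n-1}_{E_i}. \]
It is reflexive, since $\alpha\le\rho^{n-1}_{\bar U}$ and the diagonal $\bar U\to E_i$ preserves $\rho^{n-1}$. So it is a congruence. It relates $(x,x)$ to $(x',x')$ whenever $(x,x')\in R_i$. If $(x,y)\mathrel{\delta_i}(x,y')$, then $(y,y)$ and $(y,y')$ are both $\rho^{n-1}_{E_i}$-related to $(x,x)$, and so $y=y'$ because $u$ is normal. Hence $\delta_i$ is an $R_i$-connection. By Lemma \ref{connection} and \eqref{join}, $\alpha$ descends to the point
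\[ \Pi(P)\coloneqq\alpha/\delta,\qquad\delta=\delta_1\vee\dots\vee\delta_n, \]
over $B$.

Given $(x,y),(x,z)\in\alpha$, there is exactly one $(y,w)\in\alpha$ which is $\delta$-related to $(x,z)$, by Lemma \ref{transfer}(a). The formula $(x,y)+(x,z)=(x,w)$ makes the point $\alpha$ a unitary magma. This structure descends by Lemma \ref{connection}(b), so $\Pi(P)$ is a Beck module.

For the invariance we follow the pattern of the Baer invariants of \cite{EvHopf}. Let $P'$ be an $n$-presentation of $B'$. By descending induction, a morphism defined on a non-empty upward closed family of subsets of $[n]$ extends to a morphism $P\to P'$. In particular, every $b\colon B\to B'$ extends to some $h\colon P\to P'$. Such an $h$ maps $\alpha_P$ to $\alpha_{P'}$, and so it induces $\Pi(h)\colon\Pi(P)\to\Pi(P')$ by Lemma \ref{connection}(b). All the remaining claims follow if we show that $\Pi(h)=\Pi(h')$ for any other extension $h'$ of $b$.

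Suppose first that $h$ and $h'$ agree at all the subsets containing $i$. Denote by $\bar h,\bar h'$ their composites with $P'\to\bar P'$. They define a morphism $\langle\bar h,\bar h'\rangle\colon U\to E'_i$, which preserves $\rho^{n-1}$. For $(x,y)\in\rho_P\wedge\kappa_P\le\rho^{n-1}_U$, this says that $(\bar hx,\bar hy)\mathrel{\delta'_i}(\bar h'x,\bar h'y)$. Hence $\Pi(h)=\Pi(h')$.

In general we construct $h=h_0,h_1,\dots,h_n$ so that $h_k$ agrees with $h'$ at the subsets containing $\{k+1,\dots,n\}$. Given $h_{k-1}$, prescribe $h_k$ to be $h_{k-1}$ at the subsets containing $k$, and $h'$ at those containing $\{k+1,\dots,n\}$. The two prescriptions agree where both apply, and they extend to a morphism $h_k$. Then $h_n=h'$, and $\Pi(h_{k-1})=\Pi(h_k)$ by the previous case.
\end{proof}

\section{Hopf Formulae and Derived Functors}\label{sec derived}

A \emph{resolution} of $B$ is an augmented semi-simplicial object $\varepsilon\colon P_\bullet\to B$ in which each $P_q$ is projective and maps surjectively onto the corresponding simplicial kernel (onto $B$, if $q=0$) \cite{TV}. Resolutions exist in $\cC$, and the usual free simplicial resolutions in a variety are examples.

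For every $n\geq1$, the cube $P^{(n)}$ with vertex $P_{n-1-|J|}$ at $J\subseteq\{0,\dots,n-1\}$, where $P_{-1}=B$, is an $n$-presentation of $B$ \cite{EGoV}. In its last direction, $P^{(n+1)}$ is a projective cover
\[ d_n\colon Q^{(n)}\to P^{(n)}, \]
where $Q^{(n)}$ has top $P_n$, with outgoing arrows $d_0,\dots,d_{n-1}$.

For $n\ge1$ and $Y=P_\bullet$ or $Y=\I(P_\bullet)$, consider on $Y_n$ the congruences
\[ N_n(Y)=\bigwedge_{i<n}\Eq(d_i),\qquad Z_n(Y)=\bigwedge_{i\le n}\Eq(d_i),\qquad H_n(Y)=d_{n+1}(N_{n+1}(Y)). \]
The simplicial identities give $H_n(Y)\le Z_n(Y)$. Two simplices are $Z_n$-related when they have the same boundary, and $H_n$-related when they are homotopic relatively to it. In a semi-abelian category these congruences correspond to the cycles and the boundaries of the Moore complex.

From now on $Y=\I(P_\bullet)$, and we write $Z_n,H_n$ for $Z_n(Y),H_n(Y)$. The coequalizer of $Y_1\rightrightarrows Y_0$ in $\cC$ is
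\[ B^\circ\coloneqq B/\varepsilon(\rho_{P_0}). \]
The quotient of $Y_n$ by $H_n$ \emph{in $\cX$} is
\[ V\coloneqq\I(Y_n/H_n)=Y_n/\bar H_n, \]
and this equation defines $\bar H_n$. As $Y_{n-1}\in\cX$, the face maps factor through $V$. So $\bar H_n\le Z_n$, and we have a surjection $V\to B^\circ$.

\begin{teo}\label{derived}
For $n\ge1$, the congruence $Z_n/\bar H_n$ on $V$ descends to a Beck module $\pi_n^\cX(Y)$ over $B^\circ$, and there is a natural isomorphism
\[ \Pi_n(B)\cong B\times_{B^\circ}\pi^\cX_n(Y). \]
\end{teo}
\begin{proof}
We have $N_n(P_\bullet)=\kappa_{Q^{(n)}}$ and $Z_n(P_\bullet)=\kappa_{P^{(n+1)}}$. Lemma \ref{projective}(a) and \eqref{kappa} give, respectively,
\[ \eta(N_n(P_\bullet))=N_n(Y),\qquad d_{n+1}(N_{n+1}(P_\bullet))=Z_n(P_\bullet). \]
Using the first equation in degree $n+1$, we get $H_n=\eta(Z_n(P_\bullet))$. Hence $V=\I(P_n/Z_n(P_\bullet))$.

Put $P=P^{(n)}$. Since $Z_n(P_\bullet)=\kappa_{Q^{(n)}}\wedge\Eq(d_n)$, the morphism $Q^{(n)}/Z_n(P_\bullet)\to P$ is a cartesian cover. Dividing its top by $\rho\wedge\kappa$, we obtain a cartesian cover of $\bar P$, as in Proposition \ref{reflection}. Let $S$ be the top of this last cover and $\kappa$ its joint kernel congruence, which is the image of $N_n(P_\bullet)$. Then $\I S=V$, and we have a commutative square of surjections
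\[\begin{tikzcd}
S\ar[r,"\eta_S"]\ar[d,"e"'] & V\ar[d,"d_n"]\\
\bar P_\emptyset\ar[r,"\eta"'] & Y_{n-1}.
\end{tikzcd}\]
Moreover,
\[ \kappa\wedge\Eq(e)=\Delta=\kappa\wedge\Eq(\eta_S),\qquad e(\kappa)=\kappa_{\bar P},\qquad\eta_S(\kappa)=N_n(Y)/\bar H_n. \]

Let $\gamma=\kappa\wedge\Eq(S\to Y_{n-1})$. Going around the square in the two ways, we find
\[ \gamma=\kappa\wedge e^{-1}(\alpha_P)=\kappa\wedge\eta_S^{-1}(Z_n/\bar H_n). \]
By Lemma \ref{transfer}, the point $\gamma$ is both the pullback of $\alpha_P$ along $e$ and the pullback of $Z_n/\bar H_n$ along $\eta_S$. So it descends to $\Pi_n(B)$ along $S\to B$, and to $Z_n/\bar H_n$ along $S\to V$. By Lemma \ref{connection}(c), it descends along the quotient of $S$ by $\Eq(S\to B)\vee\rho_S$.

This quotient is $B^\circ$. Indeed, $S\to B^\circ$ factors through both $B$ and $V$. Conversely, the image of $\rho_S$ in $B$ contains that of $\rho_{P_n}$, which is $\varepsilon(\rho_{P_0})$ because the composites of face maps $P_n\to P_0$ are split epimorphisms.

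We have thus obtained a point $\pi_n^\cX(Y)$ over $B^\circ$. By Lemma \ref{connection}(b), its pullbacks to $V$ and to $B$ are $Z_n/\bar H_n$ and $\Pi_n(B)$, and it is a Beck module. Every step is natural with respect to morphisms of resolutions.
\end{proof}

If $\cX$ is a Birkhoff subcategory, then $\bar H_n=H_n$. In the semi-abelian case, Theorem \ref{derived} is then the main result of \cite{EGV}: the kernel of $\Pi_n(B)\to B$ is $H_{n+1}(B,\cX)$.

In general, let $\cW$ be the full subcategory of the quotients of objects of $\cX$. It contains $B^\circ$, and $B\to B^\circ$ is a reflection into $\cW$. Indeed, if $X\to W$ is a surjection with $X\in\cX$, and $h\colon B\to W$ is any arrow, then $h\varepsilon$ lifts to $X$, so it factors through $\I P_0$. Thus $\cW$ is a Birkhoff subcategory, and so it is admissible \cite{JK}. Its reflector agrees with $\I$ on projective objects. By Theorem \ref{derived} for $\cW$, the congruence $Z_n/H_n$ descends to a Beck module $\LL_n\I(B)$ over $B^\circ$. This is the ordinary $n$-th left derived functor of $\I\colon\cC\to\cC$.

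\begin{cor}\label{quotient}
The module $\pi_n^\cX(Y)$ is the largest quotient $M$ of $\LL_n\I(B)$ over $B^\circ$ such that $Y_0\times_{B^\circ}M\in\cX$.
\end{cor}
\begin{proof}
Consider the object $\zeta=Z_n/H_n\cong(Y_n/H_n)\times_{B^\circ}\LL_n\I(B)$, and let $\chi$ be the kernel pair of its first projection. Apply Lemma \ref{transfer}(b) to $\chi$ twice, once for $\zeta\to\LL_n\I(B)$ and once for the second projection $\zeta\to Y_n/H_n$. We get a bijection between the quotients $M$ of $\LL_n\I(B)$ over $B^\circ$ and the congruences $\varphi$ with $H_n\le\varphi\le Z_n$. Larger quotients correspond to smaller congruences, and
\[ Y_n\times_{B^\circ}M\cong Y_n\times_{Y_n/Z_n}Y_n/\varphi. \]
The object $Y_n/Z_n$ embeds in a power of $Y_{n-1}$, so it belongs to $\cX$. By Lemma \ref{descent}, applied to $Y_n\to Y_0$ and to $Y_n\to Y_n/Z_n$, we have $Y_0\times_{B^\circ}M\in\cX$ if and only if $Y_n/\varphi\in\cX$. The smallest such $\varphi$ is $\bar H_n$, which corresponds to $\pi_n^\cX(Y)$.
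\end{proof}

\section{Torsion Theories and Homology}\label{sec torsion}

In this section $\cC$ is moreover protomodular, and it has a \emph{class of zero objects} $\zeros$ in the sense of \cite{CM1}. This is a posetal monocoreflective subcategory whose coreflector $\Z$ inverts monomorphisms. We call an arrow \emph{null} if it factors through $\zeros$. Every arrow with codomain in $\zeros$ is surjective. The $\zeros$-kernel of $f\colon A\to B$ is $K[f]=A\times_B\Z(B)$.

A \emph{torsion theory} is a pair $(\tort,\torf)$ of full, replete subcategories with $\tort\cap\torf=\zeros$, such that all arrows from $\tort$ to $\torf$ are null, and every $A$ fits into a short $\zeros$-exact sequence $\T(A)\to A\to\F(A)$ with $\T(A)\in\tort$ and $\F(A)\in\torf$. Then $\F$ is a reflector with surjective units. We use two results of \cite{CM1}.
\begin{itemize}
\item Conditions (M') and (S) of that paper hold together exactly when $\F$ is semi-left exact (Proposition 4.15). In this case $\cX=\torf$ satisfies our standing assumption.
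\item Condition (P) asks that $\F$ preserve pullbacks of split epimorphisms along arrows inverted by $\Z$. Under (M'), (S) and (P), a surjection $f$ is normal if and only if it is central, if and only if $K[f]\in\torf$ (Theorem 4.17).
\end{itemize}

\begin{lem}\label{kernel}
Let $(\tort,\torf)$ be a torsion theory and $f\colon A\to B$ an arrow.
\begin{itemize}
\item[(a)] If $B\in\torf$, then $A\in\torf$ if and only if $K[f]\in\torf$.
\item[(b)] If (M') and (S) hold and $f'$ is a pullback of $f$, then $K[f']\in\torf$ if and only if $K[f]\in\torf$.
\end{itemize}
\end{lem}
\begin{proof}
(a) $\torf$ is closed under subobjects. Conversely, let $K[f]\in\torf$. The composite $\T(A)\to B$ is null, so $\T(A)\to A$ factors through $K[f]$ and is null too. Hence $id_A$ factors through the $\zeros$-cokernel $\eta_A$, which is therefore invertible.

(b) If $B'$ is the codomain of $f'$, then $K[f']=\Z(B')\times_{\Z(B)}K[f]$, and $\Z(B')\to\Z(B)$ is a surjection in $\torf$. Now apply Lemma \ref{descent}.
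\end{proof}

\begin{teo}\label{torsion homology}
Every torsion theory satisfying (M') and (S) generates a tower of admissible Galois structures on the categories $\Ext^n(\cC)$. Its Galois groups $\Pi_n(B)$ are given by the Hopf formula of Theorem \ref{hopf}. Moreover, $\Pi_n(B)$ is the pullback to $B$ of the largest quotient of the Beck module $\LL_n\F(B)$ whose $\zeros$-kernel is torsion-free.
\end{teo}
\begin{proof}
By Lemma \ref{kernel}, $Y_0\times_{B^\circ}M\in\torf$ if and only if $K[M\to B^\circ]\in\torf$. So the statement follows from Theorems \ref{tower}, \ref{hopf} and \ref{derived} and Corollary \ref{quotient}.
\end{proof}

It remains to relate this tower to the iterated torsion theories of \cite{CM2}. There an arrow is torsion-free when its $\zeros$-kernel is, and kernels of arrows are computed vertex by vertex. So the torsion-free $n$-cubes are those for which
\[ K[A]\coloneqq\bigcap_iK[A_\emptyset\to A_{\{i\}}] \]
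belongs to $\torf$.

\begin{prop}\label{protoadditive}
Assume (M'), (S) and (P). Let $A$ be an $n$-extension, with $n\ge1$, and let $\ell_A\colon A_\emptyset\to LA$ be the canonical surjection. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $A$ is central;
\item[(b)] $K[\ell_A]\in\torf$;
\item[(c)] $K[A]\in\torf$.
\end{itemize}
\end{prop}
\begin{proof}
Both $LA$ and $\prod_i\Z(A_{\{i\}})$ are subobjects of $\prod_iA_{\{i\}}$, so they have the same zero part. Hence $K[\ell_A]$ is the $\zeros$-kernel of $K[A]\to\prod_i\Z(A_{\{i\}})$. So (b) and (c) are equivalent by Lemma \ref{kernel}(a).

Let $D\to A$ be a cartesian cover. By \eqref{criterion2}, (a) says that $\ell_D$ is trivial. By Lemma \ref{kernel}(b) and \cite[Theorem 4.17]{CM1}, (b) says that $\ell_D$ is normal. So we only have to show that $\ell_D$ is trivial when it is normal.

We claim that $\F(\kappa_D)\to\F(D_\emptyset)\times\F(D_\emptyset)$ is a monomorphism for every $n$-extension $D$ with projective lower vertices. If $n=1$, then $D$ is a split epimorphism. It is inverted by $\Z$, since $\zeros$ is posetal, and so $\F$ preserves its kernel pair. If $n>1$, then $D$ is a split epimorphism $D'\to D''$ of $(n-1)$-extensions, by Lemma \ref{covers}. The object $\kappa_D$ is the pullback of the split epimorphism $\kappa_{D'}\to\kappa_{D''}$ along the diagonal $D''_\emptyset\to\kappa_{D''}$, which is a split monomorphism. By (P), $\F(\kappa_D)\to\F(\kappa_{D'})$ is a monomorphism, and the claim follows by induction.

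If $(x,y)\in\rho_D\wedge\kappa_D$, the claim shows that $(x,x)$ and $(x,y)$ have the same image in $\F(\kappa_D)$. Since $\kappa_D=\Eq(\ell_D)$ and $\ell_D$ is normal, $x=y$. So $\rho_D\wedge\kappa_D=\Delta$, and $A$ is central.
\end{proof}

Thus the torsion-free subcategories of \cite{CM2} restrict to the categories of central $n$-extensions, and the associated homology is $\Pi_n$. Under (P), the denominator of the Hopf formula is simply $\rho^1_{\ell_P}$. In the pointed case we recover the formula $(K[P]\cap\T(P_\emptyset))/\T(K[P])$ of \cite{EG}.

\section{Examples}\label{examples}

We say that homology \emph{vanishes} if $\Pi_n(B)\to B$ is an isomorphism for all $B$ and all $n\ge1$.

\subsection{MV-algebras, Heyting algebras and duals of toposes}
These categories are Barr-exact and protomodular, have enough projectives, and have distributive congruence lattices. For the dual of a topos, the last two facts hold because a topos has enough injectives and distributive subobject lattices.

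Let $M$ be a Beck module over $B$ in such a category. On $M\times_BM$, the kernel pairs of the two projections and of the subtraction meet pairwise in $\Delta$, and any two of them have join $\Eq(M\times_BM\to B)$. Distributivity forces all three to be $\Delta$, so $M\cong B$. Hence homology vanishes for every admissible reflection of these categories. This covers the first four examples of \cite[Section 5]{CM1}.

\subsection{Unitary rings and coslices of abelian groups}
If all projective objects belong to $\cX$, then $\rho_P=\Delta$ for every presentation, and homology vanishes. This applies to the last example of \cite{CM1}, in $\ZZ_m/\mathbf{Ab}$ with $m>1$. Indeed, the projective objects there are retracts of groups $\ZZ_m\oplus\ZZ^{(X)}$, which have no non-zero $m$-divisible subgroups.

\begin{prop}
For every torsion theory in the category of unitary rings, the free rings are torsion-free. Hence homology vanishes whenever (M') and (S) hold.
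\end{prop}
\begin{proof}
The class $\torf$ contains all the quotients of $\ZZ$, and it is closed under limits and subrings. So it contains $\ZZ\times_{\ZZ_p}\ZZ_{p^2}\cong\ZZ[t]/(t^2,pt)$ for every prime $p$. The ring $\ZZ[t]/(t^2)$ embeds in the product of these rings, so it is in $\torf$. Then so is every square-zero extension $\ZZ\oplus G$ by a free abelian group $G$.

Let $R$ be a free ring, and $\mathfrak a$ the ideal generated by its free generators. For $k\ge1$, the $\zeros$-kernel of $R/\mathfrak a^{k+1}\to R/\mathfrak a^k$ is $\ZZ\oplus\mathfrak a^k/\mathfrak a^{k+1}$. By Lemma \ref{kernel}(a) and induction, all the $R/\mathfrak a^k$ are in $\torf$. Finally, $R$ embeds in their product.
\end{proof}

\subsection{Even parts of graded algebras}
Let $k$ be a field, and $\cC$ the category of $\ZZ_2$-graded commutative unitary $k$-algebras, with no sign rule. Here $\zeros=\{k,0\}$. Let $\torf$ consist of the algebras whose odd part $A^-$ is zero, so that $\F(A)=A/(A^-)$. If the characteristic of $k$ is not $2$, a grading is an involution of $\operatorname{Spec}A$, and $\F(A)$ is the algebra of functions on its fixed locus.

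The kernel of any pullback of $\eta_A$ along an arrow of $\torf$ is generated by its odd part, so $\F$ is semi-left exact. Null arrows kill odd elements, so $\eta_A$ is the $\zeros$-cokernel of its $\zeros$-kernel $k+(A^-)$. By \cite[Proposition 4.15]{CM1}, $\torf$ is the torsion-free part of a torsion theory satisfying (M') and (S).

Condition (P) fails. Take odd variables $x,z$, and pull back the split epimorphism $k[x,z]\to k[x]$ along $k\to k[x]$. The result is $K=k+(z)$. The even part of the ideal of $K$ generated by $K^-$ lies in $(z^2)$, so the element $xz$ survives in $\F(K)$. On the other hand, the pullback of the reflections is $k$.

\begin{prop}
Let $B=k[x_j\mid j\in X]/(x_j^2\mid j\in X)$, with all the $x_j$ odd. Then $\Pi_n(B)$ is the Beck module $B\ltimes\Lambda^n(k^{(X)})$, on which the $x_j$ act as zero. In particular, if $X$ is infinite, homology is non-zero in every degree.
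\end{prop}
\begin{proof}
Let $R=k[y_j\mid j\in X]$, with all the $y_j$ even. Through $y_j\mapsto x_j^2$, the algebra $k[x_j\mid j\in X]$ is a free $R$-module, and $B=k[x_j\mid j\in X]\otimes_Rk$. So the bar construction $P_q=k[x_j\mid j\in X]\otimes R^{\otimes q}$ is a simplicial resolution of $B$ by free objects of $\cC$. Its reflection $\F(P_q)=R^{\otimes q}$ is the bar construction computing $\Tor^R_n(k,k)\cong\Lambda^n(k^{(X)})$. Since $\torf$ is closed under quotients and $B^\circ=k$, the claim follows from Theorem \ref{derived}.
\end{proof}

\subsection{Commutative rings without additive torsion}
In the category of unitary rings, let $\cX$ consist of the commutative rings whose additive group is torsion-free. The reflection is the composite of abelianization, which is a Birkhoff reflector, and of the quotient by the additive torsion, which is semi-left exact. So it is admissible, although $\cX$ is not closed under quotients.

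Here $\cW$ is the variety of commutative rings, and $\LL_n\I(B)$ is the $n$-th derived functor of abelianization. By Corollary \ref{quotient}, the $n$-th Galois group of a ring $B$ is this module divided by its additive torsion. Theorem \ref{hopf} computes it from any $n$-presentation of $B$.

\end{document}
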